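\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CP{\mathbb{CP}^{2}}
\def\CPb{\overline{\mathbb{CP}^{2}}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Sph{\mathbb{S}^{2}}

\begin{document}

\title[Lefschetz fibrations of every genus]
{Lefschetz Fibrations of Every Genus on a Single Exotic $4$-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that one minimal symplectic exotic copy of $\CP\#7\CPb$ admits a hyperelliptic Lefschetz fibration over $\Sph$ of every genus $g\geq2$, without any blow-up. The same holds for an exotic copy of $3\CP\#16\CPb$. We deduce that the least number of singular fibers in a genus-$g$ hyperelliptic Lefschetz fibration on a simply connected $4$-manifold is $4g+5$ or $4g+6$, for every $g\geq 2$. More generally, every simply connected genus-$2$ Lefschetz fibration with $c_1^2>0$ and $c_1^2\geq3\chi_h-3$ can be refibered in infinitely many genera. The construction keeps the hyperelliptic involution and changes the ruling of its quotient.
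\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The theorems of Donaldson~\cite{do} and Gompf~\cite{gs} translate symplectic $4$-manifolds into positive factorizations in mapping class groups. Every closed symplectic $4$-manifold has a blow-up which is a Lefschetz fibration over $\Sph$, and every Lefschetz fibration of genus $g\geq2$ is symplectic. In Donaldson's theorem the number of blow-ups grows with the genus. It is much harder to fiber a small minimal manifold itself, since the monodromy must then be as short as the topology permits.

Small exotic $4$-manifolds with such fibrations have mostly been found one genus at a time. Baykur and Korkmaz~\cite{bk} constructed genus-$2$ fibrations on exotic copies of $\CP\#p\CPb$ for $p=7,8,9$ and of $3\CP\#q\CPb$ for $q=12,\ldots,19$, and Nakamura~\cite{na} added $q=11$. Altun\"oz~\cite{a1} constructed genus-$3$ fibrations for $q=13,\ldots,19$. Her examples in genus $3k$ have $b_2^+=4k^2-2k+1$. The knot surgery manifolds of Fintushel and Stern~\cite{fs} give small examples of large genus, but they have $c_1^2=0$, and the knot changes with the genus.

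Our first result is that a single small exotic manifold can carry all genera.

\begin{theorem}\label{tt1}
There is a minimal symplectic $4$-manifold, homeomorphic but not diffeomorphic to $\CP\#7\CPb$, which admits a hyperelliptic genus-$g$ Lefschetz fibration over $\Sph$ for every $g\geq2$. This fibration has $4g$ irreducible and six reducible singular fibers. There is also a minimal symplectic exotic copy of $3\CP\#16\CPb$ which admits a hyperelliptic Lefschetz fibration of every genus $g\geq 2$.
\end{theorem}

Following~\cite{a2}, let $N_g$ be the least number of singular fibers in a genus-$g$ Lefschetz fibration over $\Sph$ with simply connected total space. Let $M_g$ be the least number among the hyperelliptic ones. It is known that $N_2=M_2=14$~\cite{bk}. Altun\"oz~\cite{a2} proved that $M_3=18$, $N_4\leq23$ and $M_4\leq24$, and that $N_g\geq4g$ and $M_g>4g$ in general. For arbitrary genus, the best earlier upper bounds that we know are $M_g\leq8g+4$, from the standard hyperelliptic fibration, and $N_g\leq4g+8$ for even $g$, from~\cite{fs}. We determine $M_g$ to within one in every genus.

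\begin{theorem}\label{tt2}
For every $g\geq2$,
\[
4g+5\leq M_g\leq4g+6
\qquad\text{and}\qquad
N_g\leq4g+6.
\]
A simply connected hyperelliptic fibration with $4g+5$ singular fibers must have $g\geq4$, exactly five reducible fibers, and total space homeomorphic to $\CP\#6\CPb$.
\end{theorem}

We have not been able to decide whether this last case occurs. Theorem~\ref{tt1} is a special case of a refibering theorem, in which $\chi_h=(e+\sigma)/4$ and $c_1^2=2e+3\sigma$.

\begin{theorem}\label{tt3}
Let $X$ be a simply connected $4$-manifold admitting a genus-$2$ Lefschetz fibration over $\Sph$. Assume that $c_1^2(X)>0$ and $c_1^2(X)\geq3\chi_h(X)-3$, and put
\[
t=c_1^2(X)-\chi_h(X)+1\geq 1.
\]
Let $d\geq0$ be an integer, divisible by $4$ if $t$ is odd. Then $X$ admits a hyperelliptic Lefschetz fibration over $\Sph$ of genus $2+td/2$, with the same number of reducible fibers as the given one.
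\end{theorem}

We do not look for monodromy factorizations. By the work of Siebert--Tian~\cite{st} and Fuller~\cite{fu1}, a blow-up of $X$ is a double cover of a rational surface $Y$, and the fibration is the lift of a ruling of $Y$. Each reducible fiber contributes two blow-ups to $Y$. With enough reducible fibers, infinitely many other homology classes of $Y$ are fiber classes of rulings. We show that suitable ones can be realized compatibly with the symplectic branch surface, and Lagrange's four-square theorem then supplies the genera.

Several of these ingredients are old. The infinite Cremona orbits on $\CP\#9\CPb$ are classical~\cite{ng}. Lifting two rulings to a double cover gives the two fibrations on elliptic surfaces used in~\cite{fs}. Fuller~\cite{fu2} used branched covers of ruled surfaces to construct pencils of growing genus, with base points, on hyperelliptic Lefschetz fibrations. Our arguments with holomorphic spheres follow McDuff~\cite{m1} and are in the spirit of McDuff and Opshtein~\cite{mo}.

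Section~\ref{S2} collects the results that we quote. In Section~\ref{S3} we change the ruling and prove Theorem~\ref{tt3}. Section~\ref{S4} contains the applications to exotic $4$-manifolds, and Section~\ref{S5} the proof of Theorem~\ref{tt2}.

\section{Preliminaries}\label{S2}

\subsection{Lefschetz fibrations}
All Lefschetz fibrations below have base $\Sph$, have at least one critical point, and are relatively minimal. Each singular fiber contains one critical point. We write $n$ and $s$ for the numbers of irreducible and reducible singular fibers. A genus-$g$ fibration $X\to\Sph$ has
\begin{equation}\label{euler}
e(X)=4-4g+n+s.
\end{equation}
Suppose that $g\geq2$. Choose one component of each reducible fiber. These are $s$ disjoint surfaces of square $-1$. The orthogonal complement of their span is nondegenerate, and it contains the fiber class, which is nonzero and has square zero. So this complement is indefinite, and
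\begin{equation}\label{betti}
b_2^+(X)\geq1,\qquad b_2^-(X)\geq s+1.
\end{equation}

The fibration is \emph{hyperelliptic} if its monodromy commutes with a hyperelliptic involution. This always holds when $g=2$. Let $s_h$ be the number of reducible fibers with components of genera $h$ and $g-h$, for $1\leq h\leq g/2$. For a hyperelliptic fibration, the formula of Matsumoto~\cite{ma} and Endo~\cite{en} reads
\begin{equation}\label{endo}
\sigma(X)=-\frac{g+1}{2g+1}\,n+\sum_h\Big(\frac{4h(g-h)}{2g+1}-1\Big)s_h.
\end{equation}
For $g=2$, equations \eqref{euler} and \eqref{endo} give
\begin{equation}\label{chern}
\chi_h=\frac{n+2s}{10}-1,\qquad c_1^2=2\chi_h-6+s.
\end{equation}
Hence the number $t$ of Theorem~\ref{tt3} equals $\chi_h+s-5$.

\subsection{Genus-$2$ fibrations as double covers}\label{cover}
We use the following description~\cite{st}; see also~\cite{fu1}. Let $X\to\Sph$ be a genus-$2$ Lefschetz fibration, and let $\widetilde X$ be its blow-up at the nodes of the reducible fibers. Then $\widetilde X$ is the double cover of a $4$-manifold $Y$ branched along a disjoint union
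\[
B\sqcup S_1\sqcup\cdots\sqcup S_s
\]
with these properties.
\begin{enumerate}
\item The manifold $Y$ is an $\Sph$-bundle over $\Sph$ blown up $2s$ times. The induced ruling $Y\to\Sph$ has $s$ singular fibers. Each is a chain of spheres $E_j\cup S_j\cup E_j'$ of squares $-1,-2,-1$.
\item The preimages of the $S_j$ are the exceptional spheres of $\widetilde X\to X$.
\item The surface $B$ meets each $E_j$ and each $E'_j$ transversely in three points. It projects to the base with degree $6$ and with $n$ simple branch points.
\item There is a symplectic form $\omega$ on $Y$ for which $B$ and all components of all fibers are symplectic.
\end{enumerate}
The ruling and $B$ have holomorphic models near the singular fibers and the branch points, and $\omega$ comes from the Thurston--Gompf construction.

We use the same letter for a surface and its class. Let $F=E_j+S_j+E_j'$ be the fiber class, and let $K$ be the canonical class of $\omega$. Then
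\[
K^2=8-2s,\quad K\cdot F=-2,\quad K\cdot E_j=K\cdot E'_j=-1,\quad K\cdot S_j=0.
\]
The class $F$ is primitive, and the classes $E_j,S_j,E'_j$ span $F^\perp$ over $\Q$.

\subsection{Spheres in rational $4$-manifolds}\label{spheres}
A class in $H_2(Y;\Z)$ is \emph{exceptional} if it is represented by an embedded symplectic sphere of square $-1$. We need the following facts. For (b), (c) and (d), see~\cite{m1,ms,we}.
\begin{enumerate}
\item[(a)] If a class $E$ with $E^2=K\cdot E=-1$ is represented by a smoothly embedded sphere, then $E$ is exceptional~\cite{ll}.
\item[(b)] Distinct exceptional classes have nonnegative intersection. For every tame $J$, an exceptional class is represented by a union of $J$-holomorphic spheres with positive multiplicities.
\item[(c)] Let $J$ be generic among the tame structures making $B$ and the $S_j$ holomorphic. Let $Z$ be a simple $J$-sphere which is not contained in these surfaces. Then $-K\cdot Z\geq1$. By the adjunction inequality, either $Z^2\geq0$, or $Z$ is an embedded sphere of square $-1$.
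\item[(d)] For every tame $J$, an embedded $J$-sphere of square zero has a neighborhood which is smoothly fibered by such spheres.
\item[(e)] Two classes of nonnegative square and positive area have nonnegative intersection, and the intersection is zero only if they are proportional. This is the light cone lemma, valid since $b_2^+(Y)=1$.
\item[(f)] Every automorphism of the intersection form of $\CP\#9\CPb$ is induced by a diffeomorphism~\cite{wa}.
\end{enumerate}

\subsection{Small genus-$2$ fibrations}
Our starting manifolds are the following.

\begin{theorem}[\cite{bk,na}]\label{input}
There are genus-$2$ Lefschetz fibrations on minimal symplectic $4$-manifolds homeomorphic but not diffeomorphic to $\CP\#p\CPb$ for $p=7,8,9$, and to $3\CP\#q\CPb$ for $q=11,\ldots,19$. For all integers $x\geq1$ and $y\geq0$ with $2x-6\leq y\leq\frac{11}{2}x-3$, there is a genus-$2$ Lefschetz fibration on a minimal simply connected symplectic $4$-manifold with $(\chi_h,c_1^2)=(x,y)$.
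\end{theorem}

\section{Construction of hyperelliptic Lefschetz fibrations}\label{S3}

Throughout this section $X$ satisfies the hypotheses of Theorem~\ref{tt3}, and we keep the notation of Subsection~\ref{cover}. Since $X$ is simply connected, $\chi_h\geq1$. By \eqref{chern}, the hypotheses imply
\begin{equation}\label{range}
s\geq5,\qquad s\geq\chi_h+3,\qquad 1\leq t\leq2(s-4).
\end{equation}

\subsection{The branch surface}

\begin{lemma}\label{class}
We have $B=-3K+tF$.
\end{lemma}

\begin{proof}
The class $B+3K$ is orthogonal to all $E_j,S_j,E_j'$, so it equals $t'F$ for some integer $t'$. The Riemann--Hurwitz formula gives $e(B)=12-n$. By adjunction,
\[
n-12=B\cdot(B+K)=6K^2+10t'=48-12s+10t'.
\]
Now \eqref{chern} gives $t'=\chi_h+s-5=t$.
\end{proof}

For a component $B_i$ of $B$, write $d_i=B_i\cdot F>0$ for its degree.

\begin{lemma}\label{comp}
The surface $B$ is connected, or it has two components, both of odd degree. If a component $B_i$ is a sphere, then
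\begin{equation}\label{KB}
K\cdot B_i=\frac{td_i}{2}+1.
\end{equation}
If $B$ consists of two spheres, then $s=6$ and $t=2$.
\end{lemma}

\begin{proof}
Let $\Sigma\subset X$ be a regular fiber. Its class is not of the form $2A$: otherwise $A^2=0$ and $K_X\cdot A=1$, although $K_X$ is characteristic. So some class of $X$ has odd intersection with $\Sigma$. It follows that
\[
H_1(X\setminus\Sigma;\Z_2)=H_1(X;\Z_2)=0,
\]
and hence that the vanishing cycles span $H_1(\Sigma;\Z_2)\cong\Z_2^4$.

This space is the space of even subsets of the six branch points in the fiber, modulo the full set. A separating vanishing cycle is zero in it. A nonseparating one corresponds to the two points exchanged by the monodromy, and these lie on the same component of $B$. If $B$ has $k$ components, the subsets meeting each component evenly form a space of dimension $6-k$, which must map onto $\Z_2^4$. Thus $k\leq2$. If $k=2$ and the degrees are even, this space contains the full set, so its image has dimension $3$. This is a contradiction.

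If $B_i$ is a sphere, then $B_i^2=B\cdot B_i=-3K\cdot B_i+td_i$ and $B_i^2+K\cdot B_i=-2$. These equations give \eqref{KB}.

If $B$ consists of two spheres, then $e(B)=4$, so $n=8$. By \eqref{euler}, $b_2(X)=s+2$, and by \eqref{betti}, $b_2^+(X)=1$. Hence $\chi_h=1$, and \eqref{chern} gives $s=6$ and $t=2$.
\end{proof}

\subsection{Changing the ruling}
The following proposition reduces the construction to a question about homology classes.

\begin{proposition}\label{refiber}
Let $w$ be an automorphism of $H_2(Y;\Z)$ which is induced by a diffeomorphism and fixes $K$ and every $S_j$. Put $C=w(F)$. Assume that $C\cdot B_i>0$ for every component $B_i$ of $B$ which is a sphere. Then $X$ admits a hyperelliptic Lefschetz fibration of genus
\[
g=2+\tfrac12\,t\,(C\cdot F)
\]
with exactly $s$ reducible fibers.
\end{proposition}

\begin{proof}
Put $A_j=w(E_j)$ and $A'_j=w(E'_j)$. The letters (a)--(f) refer to Subsection~\ref{spheres}.

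\smallskip\noindent\emph{Step 1: the new singular fibers.}
The classes $E_j$, $E'_j$ and $E_j'+S_j$ are represented by smooth spheres of square $-1$. By (a), the classes $A_j$, $A'_j$ and $A_j'+S_j$ are exceptional. So $C=A_1+(A_1'+S_1)$ is a sum of two exceptional classes, and it is orthogonal to both. Therefore $C$ has positive area, and $C\cdot E\geq0$ for every exceptional class $E$ by (b). The same holds for $F$. In particular
\begin{equation}\label{nefF}
A_j\cdot F\geq0,\qquad A'_j\cdot F\geq0,\qquad C\cdot F\geq 0.
\end{equation}

Choose $J$ as in (c). By (b), $A_j=\sum\mu_iZ_i$, with simple $J$-spheres $Z_i$ and $\mu_i>0$. Each $Z_i$ is one of the $S_k$, a spherical component of $B$, an exceptional sphere, or a sphere of nonnegative square. In every case $C\cdot Z_i\geq0$, the last case by (e). Since $C\cdot A_j=0$, all these numbers vanish.

By hypothesis, then, no $Z_i$ is a component of $B$. If $Z_i^2\geq0$, then $Z_i$ is a positive multiple of the primitive class $C$ by (e), so $-K\cdot Z_i\geq2$. As $-K\cdot A_j=1$ and $K\cdot S_k=0$, this cannot happen, and
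\[
A_j=Z+\sum_k\nu_kS_k
\]
for one exceptional sphere $Z$ and some integers $\nu_k\geq0$. Then
\[
-1=Z^2=-1-2\nu_j-2\sum_k\nu_k^2,
\]
so all $\nu_k$ vanish. Thus $A_j$ is represented by an embedded $J$-sphere, and likewise $A'_j$. By positivity of intersections, the chains
\[
\Gamma_j=A_j\cup S_j\cup A'_j
\]
are pairwise disjoint and have the same intersection pattern as the old singular fibers. They meet $B$ positively.

\smallskip\noindent\emph{Step 2: local models.}
Isotope the spheres $A_j$ and $A_j'$ near their intersections with $B$ and $S_j$, so that these intersections become transverse, positive and $\omega$-orthogonal; see~\cite{m2} and~\cite[Lemma~2.3]{go}. A neighborhood of an orthogonal chain of symplectic spheres is determined by their squares and areas~\cite{gas}. So a neighborhood of $\Gamma_j$ is symplectomorphic to a neighborhood of a fiber of type $(-1,-2,-1)$ in a ruled toric K\"ahler surface.

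At each point of $B\cap\Gamma_j$, the tangent plane of $B$ is a complex line in this model. After a $C^1$-small isotopy, $B$ is a complex curve near these points. We obtain disjoint neighborhoods $U_j$ of the $\Gamma_j$, each holomorphically fibered over a disk. The central fiber is $\Gamma_j$, the other fibers are spheres in the class $C$, and $B\cap U_j$ is complex and transverse to the fibers. After shrinking the $U_j$, choose a tame $J'$ on $Y$ which is the given complex structure on each $U_j$ and makes $B$ holomorphic.

\smallskip\noindent\emph{Step 3: the new ruling.}
Every $J'$-sphere in the primitive class $C$ is simple. It is embedded by the adjunction formula, and distinct ones are disjoint because $C^2=0$. Their union $V$ is a nonempty subset of $Y\setminus\bigcup\Gamma_j$, and it is open by (d).

Consider a Gromov limit of such spheres. Every component of the limit has nonnegative intersection with $C$, since $C$ has disjoint irreducible representatives. These intersections add up to zero, so all of them vanish. Suppose that some component $Z$ is not contained in a chain. Since each $\Gamma_j$ represents $C$, the sphere $Z$ is disjoint from all chains. It is then orthogonal to the classes $A_j,S_j,A_j'$, which span $C^\perp$ over $\Q$. So $Z$ is a positive multiple of $C$, and comparison of areas shows that the limit is a single sphere in the class $C$.

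It follows that $V$ is closed in the connected set $Y\setminus\bigcup\Gamma_j$, and hence equal to it. By (d) and the local models, the spheres and the chains are the fibers of a smooth map $p$ from $Y$ onto a closed oriented surface. This surface is $\Sph$, because $Y$ is simply connected and the fibers are connected. The map $p$ is holomorphic on each $U_j$ and is a submersion outside the chains.

\smallskip\noindent\emph{Step 4: tangencies.}
No component of $B$ lies in a fiber of $p$. Indeed, it would be a sphere orthogonal to $C$. Where $B$ is transverse to a fiber, the intersection is positive.

At a tangency, choose smooth coordinates $(z,\tau)$ with $p=\tau$, so that $B$ is a graph $\tau=u(z)$. Since $B$ and the fibers are $J'$-holomorphic, $du$ is complex linear from $TB$ to the normal bundle of the fibers. After linear changes of $z$ and $\tau$, both complex structures are standard at the origin. The similarity principle then shows that the smooth function $u$ satisfies
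\[
u(z)=az^k+O(|z|^{k+1}),\qquad du=kaz^{k-1}dz+O(|z|^k),
\]
with $a\neq0$ and $k\geq2$. In particular, there are finitely many tangencies.

By these estimates, a cut-off replaces $u$ by $az^k$ on a small disk without creating critical points. On a smaller disk, replace $az^k$ by $az^k+\varepsilon z$ in the same way. This is a smooth isotopy of $B$, so it does not change the double cover. Afterwards every tangency has the form $B=\{\tau=z^2\}$, in complex coordinates which agree with the orientations.

\smallskip\noindent\emph{Step 5: the lift.}
Consider the composition $\widetilde X\to Y\xrightarrow{p}\Sph$. Its regular fiber is a double cover of a sphere, branched at
\[
C\cdot B=6+t\,(C\cdot F)
\]
points by Lemma~\ref{class}. So its genus is $g$. The composition is a submersion except over the tangencies and the spheres $S_j$.

Over a tangency the cover is $y^2=\tau-z^2$, so the map is $\tau=y^2+z^2$. This is a Lefschetz critical point. Its vanishing cycle is the lift of an arc joining two branch points, and so it is nonseparating.

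Over $U_j$ everything is holomorphic. The central fiber is the divisor $\widetilde A_j+2\widetilde S_j+\widetilde A'_j$, where $\widetilde S_j$ is the exceptional curve over $S_j$. Contracting the curves $\widetilde S_j$ gives back $X$, and the map descends. The central fiber becomes a reduced union of two smooth curves meeting transversely at one point. This point is a Lefschetz critical point with separating vanishing cycle.

The curve $\widetilde A_j$ is a double cover of $A_j$, branched at $A_j\cdot B+1=4+t\,(A_j\cdot F)$ points. By \eqref{nefF} it has positive genus, and the same holds for $\widetilde A_j'$. So the fibration is relatively minimal. The covering involution restricts to a hyperelliptic involution on each regular fiber, so the fibration is hyperelliptic. A small perturbation makes its critical values distinct.
\end{proof}

\subsection{The new fiber classes}
Put
\[
T_j=2E_j+S_j,\qquad D_j=E'_j-E_j=F-T_j.
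\]
The classes $D_j$ are pairwise orthogonal of square $-2$, and they are orthogonal to $F$, to $K$ and to all $S_k$.

For each $j\geq5$, blow down $E_j$ and then $S_j$. The result $Y_0$ is diffeomorphic to $\CP\#9\CPb$. We regard $H_2(Y_0;\Z)$ as an orthogonal summand of $H_2(Y;\Z)$. It contains $F$, the classes $S_j$ and $D_j$ for $j\leq4$, and the anticanonical class of $Y_0$,
\[
f=-K+\sum_{j\geq5}T_j.
\]
We have $f^2=0$, $f\cdot F=2$, and $f\cdot S_j=f\cdot D_j=0$ for $j\leq 4$.

Let $d\geq0$ be an integer and let $v\in\Z^4$. Call $(d,v)$ \emph{admissible} if
\[
v_1^2+v_2^2+v_3^2+v_4^2=4d
\]
and one of the following holds:
\begin{enumerate}
\item[(I)] all $v_j$ are divisible by $4$;
\item[(II)] $t$ is even, and $v_j\equiv d\pmod2$ for all $j$.
\end{enumerate}
Changing the signs of the $v_j$ preserves admissibility. Define
\begin{equation}\label{C}
C(d,v)=F+\frac d2\,f+\frac12\sum_{j=1}^4v_jD_j.
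\end{equation}
This class has square zero, and $C(d,v)\cdot F=d$.

\begin{lemma}\label{orbit}
If $(d,v)$ is admissible, then $C(d,v)=w(F)$ for an automorphism $w$ of $H_2(Y;\Z)$ which is induced by a diffeomorphism and fixes $K$ and every $S_j$.
\end{lemma}

\begin{proof}
It is enough to find an automorphism of $H_2(Y_0;\Z)$ which fixes $f,S_1,\ldots,S_4$ and sends $F$ to $C(d,v)$. By (f), it is induced by a diffeomorphism of $Y_0$. We may assume that this diffeomorphism is the identity on a ball containing the points to be blown up. It then extends to $Y$ and has the required properties.

In case (I), put $\alpha=\frac14\sum v_jD_j$. This is an integral class orthogonal to $f$, and $\alpha^2=-d/2$ is even. The Eichler transvection
\[
w(x)=x+(x\cdot f)\,\alpha-(x\cdot\alpha)\,f-\tfrac12\alpha^2(x\cdot f)\,f
\]
is an automorphism which fixes $f$ and the $S_j$. It sends $F$ to $F+2\alpha+\frac d2f=C(d,v)$.

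In case (II), blow down all the $E_j$ and $S_j$, and let $H$ be the class of a section of the resulting $\Sph$-bundle. The branch class $B+\sum S_j$ is divisible by $2$ and $H\cdot S_j=0$. So $B\cdot H=-3K\cdot H+t$ is even. Since $t$ is even, $K\cdot H$ and $H^2$ are even. After adding a multiple of $F$ to $H$, we may assume that $H^2=0$. Then $f=2F+2H-\sum_{j\leq4}T_j$, and
\[
C(d,v)=aF+dH-\sum_{j=1}^4m_jT_j,
\qquad
a=1+d+\frac12\sum_{j=1}^4 v_j,\quad m_j=\frac{d+v_j}{2}.
\]
The coefficients are integers, and they satisfy
\begin{equation}\label{dioph}
ad=\sum m_j^2,\qquad a+d=1+\sum m_j.
\end{equation}
Conversely, an integral solution of \eqref{dioph} with $d\geq0$ gives the admissible pair with $v_j=2m_j-d$.

The classes $D_1,\ldots,D_4$ and $F-H$ have square $-2$, and they are orthogonal to $f$ and to the $S_j$. We show by induction on $d$ that the reflections in them carry $C(d,v)$ to $F$. If $d=0$, then $v=0$ and the class is $F$.

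Let $d\geq1$. The reflection in $D_j$ changes the sign of $v_j$, so we may assume that all $v_j\leq0$. If $d=1$, then $\sum|v_j|=4$. If $d\geq2$, then $\sum|v_j|\geq2\sqrt d>2$. In both cases $a<d$, and $a\geq0$ by \eqref{dioph}. The reflection in $F-H$ exchanges $a$ and $d$, so the induction hypothesis applies.
\end{proof}

It remains to check the hypothesis on the spherical components of $B$. We are free to exchange the names $E_j$ and $E_j'$ for each $j$.

\begin{lemma}\label{positive}
Let $(d,v)$ be admissible. After a suitable choice of the names $E_j,E'_j$ and of the signs of the $v_j$, the class $C=C(d,v)$ satisfies $C\cdot B_i>0$ for every spherical component $B_i$ of $B$.
\end{lemma}

\begin{proof}
If $B$ is connected, then $C\cdot B=6+td>0$. So assume that $B$ has two components, of odd degrees by Lemma~\ref{comp}, and that $B_1$ is a sphere. If both are spheres, number them so that $d_1\leq d_2$. Choose the signs so that $v_j(D_j\cdot B_1)\geq0$ for $j\leq4$. By \eqref{C},
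\begin{equation}\label{CB}
C\cdot B_i=d_i+\frac d2\,(f\cdot B_i)+\frac12\sum_{j=1}^4v_j(D_j\cdot B_i).
\end{equation}
Hence $C\cdot B_1>0$ as soon as $f\cdot B_1\geq0$.

Suppose first that $B_2$ is not a sphere. Since $E_j\cdot B_1+E'_j\cdot B_1=d_1$ is odd, we can choose the names so that $E_j\cdot B_1\geq(d_1+1)/2$ for all $j\geq5$. Then \eqref{KB} and \eqref{range} give
\[
f\cdot B_1\geq-\frac{td_1}{2}-1+(s-4)(d_1+1)\geq0,
\]
and we are done.

Now suppose that both components are spheres. Then $s=6$ and $t=2$, so
\[
K^2=-4,\qquad K\cdot B_i=d_i+1,\qquad B_i^2=-d_i-3.
\]
The integers $u_j=D_j\cdot B_1$ are odd. The class
\[
P=B_1+\frac12\sum_{j=1}^6u_jD_j
\]
is orthogonal to all $D_j$ and $S_j$, so it is a rational combination of $F$ and $K$. From $P\cdot F=d_1$ and $P\cdot K=d_1+1$ we find
\[
P=\frac{d_1-1}{2}F-\frac{d_1}{2}K,\qquad P^2=-d_1.
\]
On the other hand, $P^2=B_1^2+\frac12\sum u_j^2$. Thus $\sum u_j^2=6$, and every $u_j$ is $\pm1$.

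We can therefore choose the names so that
\[
E_5\cdot B_1=\frac{d_1+1}{2},\qquad E_6\cdot B_1=\frac{d_1-1}{2}.
\]
Then $(T_5+T_6)\cdot B_1=2d_1$. As $(T_5+T_6)\cdot B=12$, also $(T_5+T_6)\cdot B_2=2d_2$. So $f\cdot B_i=d_i-1\geq0$ for $i=1,2$, and in particular $C\cdot B_1>0$.

Finally, $D_j\cdot B_2=-u_j=\pm1$ and $d_2\geq3$. The Cauchy--Schwarz inequality gives $\sum|v_j|\leq4\sqrt d$. By \eqref{CB},
\[
C\cdot B_2\geq3+d-2\sqrt d>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tt3}]
We first find $v$ such that $(d,v)$ is admissible.
\begin{itemize}
\item If $4$ divides $d$, write $d/4=\sum k_j^2$ by Lagrange's theorem and take $v_j=4k_j$.
\item If $t$ and $d$ are even, write $d=\sum k_j^2$ and take $v_j=2k_j$.
\item If $t$ is even and $d$ is odd, then $4d-1\equiv3\pmod 8$. By the three-square theorem it is a sum $v_1^2+v_2^2+v_3^2$, and the three terms are necessarily odd. Take $v_4=1$.
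\end{itemize}
By Lemmas~\ref{positive} and~\ref{orbit}, after adjusting names and signs, $C(d,v)$ satisfies the hypotheses of Proposition~\ref{refiber}. Since $C(d,v)\cdot F=d$, the new fibration has genus $2+td/2$.
\end{proof}

\section{Exotic fibered $4$-manifolds with $b_2^+=1$ and $b_2^+=3$}\label{S4}

\begin{proof}[Proof of Theorem~\ref{tt1}]
Let $X$ be the exotic $\CP\#7\CPb$ of Theorem~\ref{input}. It has $\chi_h=1$ and $c_1^2=2$, so $t=2$, and $s=6$ by \eqref{chern}. Theorem~\ref{tt3} with $d=g-2$ gives a hyperelliptic genus-$g$ fibration on $X$ with six reducible fibers. Since $e(X)=10$, it has $4g$ irreducible singular fibers by \eqref{euler}.

The exotic $3\CP\#16\CPb$ of Theorem~\ref{input} has $\chi_h=2$ and $c_1^2=3$. Again $t=2$, and Theorem~\ref{tt3} gives every genus $g\geq2$.
\end{proof}

The other manifolds of Theorem~\ref{input} give arithmetic progressions of genera.

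\begin{corollary}\label{cor}
Each of the following admits hyperelliptic Lefschetz fibrations over $\Sph$ of the stated genera.
\begin{enumerate}
\item One minimal symplectic exotic $\CP\#8\CPb$, for every even genus $g\geq2$.
\item For each $q=11,\ldots,16$, one minimal symplectic exotic $3\CP\#q\CPb$, for every $g\geq2$ with
\[
g\equiv2\pmod{9-q/2}\ \text{ if $q$ is even},\qquad
g\equiv2\pmod{36-2q}\ \text{ if $q$ is odd}.
\]
\item For all integers $x,y\geq1$ with $3x-3\leq y\leq\frac{11}{2}x-3$, one minimal simply connected symplectic $4$-manifold with $(\chi_h,c_1^2)=(x,y)$, for infinitely many genera.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{tt3} to the manifolds of Theorem~\ref{input}. In the three cases $t$ equals $1$, $18-q$ and $y-x+1$.
\end{proof}

\begin{remark}
The construction needs reducible fibers. If $s\leq3$, then $K^2>0$ and $K^\perp$ is negative definite. Only finitely many classes $C$ then satisfy $C^2=0$ and $K\cdot C=-2$, so changing the ruling gives only finitely many genera.
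\end{remark}

\section{The minimal number of singular fibers}\label{S5}

The lower bound comes from the signature formula, which was also used in~\cite{a2} to study the small genera.

\begin{lemma}\label{lower}
A hyperelliptic Lefschetz fibration of genus $g\geq2$ on a simply connected $4$-manifold $X$ satisfies
\[
n\geq4g\qquad\text{and}\qquad n+gs\geq8g+4.
\]
\end{lemma}

\begin{proof}
By \eqref{euler} and \eqref{betti},
\[
n+s=4g-2+b_2(X)\geq4g+s,
\]
which is the first inequality. The same formulas give
\[
\sigma(X)+n+s=2b_2^+(X)+4g-2\geq4g.
\]
By \eqref{endo} and the estimate $4h(g-h)\leq g^2$,
\[
\sigma(X)+n+s=\frac{gn+\sum_h4h(g-h)s_h}{2g+1}\leq\frac{g(n+gs)}{2g+1}.
\]
The second inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tt2}]
Theorem~\ref{tt1} gives $N_g\leq M_g\leq4g+6$.

Now consider any hyperelliptic genus-$g$ fibration on a simply connected $X$. If $s\leq4$, then Lemma~\ref{lower} gives
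\[
n+s\geq8g+4-(g-1)s\geq4g+8.
\]
If $s\geq5$, it gives $n+s\geq4g+s\geq4g+5$. Hence $M_g\geq4g+5$.

Equality $n+s=4g+5$ forces $s=5$ and $n=4g$. The second inequality of Lemma~\ref{lower} then reads $9g\geq8g+4$, so $g\geq4$. Moreover $b_2(X)=7$ by \eqref{euler}, so $b_2^+(X)=1$ and $b_2^-(X)=6$ by \eqref{betti}. By Freedman's classification, $X$ is homeomorphic to $\CP\#6\CPb$.
\end{proof}

In particular, we recover $M_2=14$ and $M_3=18$, and we obtain $N_4\leq M_4\leq22$.

\end{document}
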